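# A short proof of the classification of irreducible permutative representations of the 2-adic ring C\*-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aiello, Conti and Rossi classified the irreducible permutative representations of the 2-adic ring C\*-algebra $\mathcal Q_2$ in terms of those of the Cuntz algebra $\mathcal O_2\subset\mathcal Q_2$. We give a short, self-contained proof. Its main point is that the space carrying the unitary part of the generating isometry is wandering for the generating unitary. The argument also applies to non-permutative representations and answers two questions of those authors. It further shows that every pure state of $\mathcal O_2$ extends uniquely to $\mathcal Q_2$.

## 1. Introduction

### Definitions

The algebra $\mathcal Q_2$ is the universal C\*-algebra generated by a unitary $u$ and an isometry $s_0$ with $s_0u=u^2s_0$ and $s_0s_0^*+us_0s_0^*u^*=1$. The isometries $s_0$ and $s_1=us_0$ generate a copy of $\mathcal O_2$. (Our $s_0$ is called $S_2$ in [ACR].)

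A representation of $\mathcal O_2$ on $H$ is a pair of isometries with $S_0S_0^*+S_1S_1^*=1$. An *extension* to $\mathcal Q_2$ is given by a unitary $U$ on the same space such that
$$US_0=S_1,\qquad US_1=S_0U. \tag{1}$$
For a word $\alpha=i_1\cdots i_n$ put $S_\alpha=S_{i_1}\cdots S_{i_n}$. For $z\in\mathbb T$, let $\rho_z$ be the representation of $\mathcal Q_2$ on $\ell^2(\mathbb Z)$ given by $Ue_n=e_{n+1}$ and $S_0e_n=ze_{2n}$. The *canonical representation* is $\rho_c=\rho_1$.

A representation is *permutative* if $S_0$ and $S_1$ (and $U$, in the case of $\mathcal Q_2$) map some orthonormal basis $(e_x)_{x\in X}$ into itself. We then write $S_ie_x=e_{ix}$. Every $x\in X$ has the form $iy$ for a unique pair $(i,y)$, and we put $f(x)=y$. Iterating gives $x=i_1\cdots i_nf^n(x)$ for all $n$. The sequence $c(x)=i_1i_2\cdots$ is the *code* of $x$. Following Bratteli and Jorgensen [BJ], a permutative representation of $\mathcal O_2$ is *multiplicity-free* if $c$ is injective.

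Two binary sequences lie in the same *tail class* if they become equal after deleting finite prefixes, of possibly different lengths. Each tail class $C$ carries a permutative representation $\pi_C$ of $\mathcal O_2$ on $\ell^2(C)$, namely $S_ie_a=e_{ia}$. Let $C_0$ and $C_1$ be the classes of $000\cdots$ and $111\cdots$.

In the terminology of [K, ACR], each $\pi_C$ is *of type* $P(I)$ for a finite or infinite word $I=i_1i_2\cdots$. This means that there is a cyclic vector $\Omega$ for which the vectors $S_{i_1\cdots i_n}^*\Omega$, $0\le n<|I|$, are orthonormal, with $S_I\Omega=\Omega$ if $I$ is finite. Indeed, if $C$ contains a periodic sequence with shortest period $I$, take $\Omega=e_{III\cdots}$. Otherwise take any $I\in C$ and $\Omega=e_I$.

### The theorem

The main result of [ACR] is the following classification (Theorem 7.8 there, with its converse, Proposition 7.1).

**Theorem A.**

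1. *Let $\rho$ be an irreducible permutative representation of $\mathcal Q_2$. Then one of the following holds.*
   - *$\rho\cong\rho_c$, and $\rho|_{\mathcal O_2}\cong\pi_{C_0}\oplus\pi_{C_1}$.*
   - *$\rho|_{\mathcal O_2}$ is irreducible and equivalent to some $\pi_C$ with $C\ne C_0,C_1$, hence of type $P(I)$, and $\rho$ is its only extension.*

   *In both cases $\rho|_{\mathcal O_2}$ is multiplicity-free.*

2. *Up to equivalence, the irreducible permutative representations of $\mathcal O_2$ are the $\pi_C$. The representations $\pi_{C_0}$ and $\pi_{C_1}$ do not extend to $\mathcal Q_2$. Every other $\pi_C$ has exactly one extension, which is permutative. These extensions and $\rho_c$ are irreducible and pairwise inequivalent.*

### Earlier work

Permutative representations of $\mathcal O_2$ were classified by Bratteli–Jorgensen [BJ] and Davidson–Pitts [DP]; see also [K, DHJ]. Larsen and Li [LL, Proposition 4.1] proved that a representation of $\mathcal O_2$ extends to $\mathcal Q_2$ exactly when the unitary parts of $S_0$ and $S_1$ are unitarily equivalent. More recently, B. Li [L] gave a Wold decomposition for odometer semigroups, in which the representations of $\mathcal Q_2$ form one summand. Li and Yang [LY, §4] studied the atomic representations of these semigroups type by type.

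The only proof of Theorem A that I know of is the original one. It has five steps.

1. Decompose $\rho|_{\mathcal O_2}$ into cyclic permutative pieces, and import their classification and irreducibility criterion.
2. Check in explicit models that the isometries are pure in the non-exceptional irreducible pieces (Proposition 7.1).
3. Pair the pieces $P(0^k)$ and $P(1^k)$ by counting eigenvalue multiplicities.
4. Exclude $k\ge2$ by constructing a non-permutative subrepresentation (Propositions 7.3 and 7.4), and treat the pure case (Lemma 7.6).
5. Prove that the code is injective by a two-case argument that uses the classification again (Theorem 6.1).

### What is new

The proof below has no decomposition into cyclic pieces, no imported classification and no multiplicity count. Steps 1–4 are replaced by a known formula for $U$ (Lemma 1) and one orthogonality relation (Lemma 2). Step 5 becomes one application of Schur's lemma, without cases (Lemma 3). Lemma 2 and the injectivity argument in Lemma 3 are the new ingredients. All three lemmas are proved in full.

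Lemmas 1 and 2 do not involve a basis, so they prove more.

**Theorem B.** *Let $\rho$ be any irreducible representation of $\mathcal Q_2$. Either $\rho\cong\rho_z$ for some $z\in\mathbb T$, or $\rho|_{\mathcal O_2}$ is irreducible and $\rho$ is its only extension. Each $\rho_z$ is irreducible and has reducible restriction.*

This answers the first question in [ACR, Remark 7.9], which asks whether $\rho_c$ is the only irreducible representation with reducible restriction.

Section 2 proves Theorems A and B. Section 3 is not needed for them. It derives the other results announced in the abstract of [ACR], most of them in stronger form.

## 2. Proof of Theorems A and B

Put $E_i=\bigcap_nS_i^nH$. As for any isometry, $S_i$ restricts to a unitary on $E_i$, and $S_i^nS_i^{*n}$ decreases strongly to the projection onto $E_i$. In a permutative representation, $E_i$ is the closed span of the $e_x$ with $c(x)=iii\cdots$.

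In a representation of $\mathcal Q_2$ we have $S_1=U^*S_0U$ and $S_0U=U^2S_0$. Hence
$$E_1=U^{-1}E_0,\qquad S_iU^m=U^{2m+i}S_0\quad(m\in\mathbb Z,\ i=0,1). \tag{2}$$

The first lemma is due to Larsen and Li [LL, §4]. Its derivation by iteration also appears in [OY, §4].

**Lemma 1.** *In any representation of $\mathcal Q_2$, if $\xi\perp E_1$ then*
$$U\xi=\sum_{k\ge0}S_0^kS_1S_0^*S_1^{*k}\xi .$$

*Proof.* By (1),
$$U=U(S_0S_0^*+S_1S_1^*)=S_1S_0^*+S_0US_1^*.$$
Iterating gives the first $n$ terms of the series plus the remainder $S_0^nUS_1^{*n}\xi$. The remainder has norm $\|S_1^{*n}\xi\|$, which tends to $0$. ∎

**Lemma 2.** *In any representation $\rho$ of $\mathcal Q_2$, the subspaces $U^nE_0$, $n\in\mathbb Z$, are mutually orthogonal, and their direct sum $K$ reduces $\rho$. Put $W=S_0|_{E_0}$, and identify $K$ with $\ell^2(\mathbb Z)\otimes E_0$ by $U^n\xi\leftrightarrow e_n\otimes\xi$. Then*
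$$U|_K=\rho_c(u)\otimes1,\qquad S_0|_K=\rho_c(s_0)\otimes W.$$

*Proof.* Write a nonzero integer as $n=2^k(2m+1)$. By (2),
$$U^nS_0^{k+1}=S_0^kU^{2m+1}S_0=S_0^kS_1U^m .$$
So $U^nE_0$ lies in $S_0^kS_1H$, which is orthogonal to $S_0^kS_0H\supseteq E_0$. Since $U$ is unitary, the subspaces $U^nE_0$ are mutually orthogonal.

For $\xi\in E_0$, (2) gives $S_iU^m\xi=U^{2m+i}W\xi$. This proves the formula for $S_0$. It also shows that $K=S_0K\oplus S_1K$, so $K$ is invariant under $S_i$ and $S_i^*$. The assertions about $U$ are clear. ∎

**Proof of Theorem B.** Suppose that $E_0=0$. Then $E_1=0$, so the formula of Lemma 1 holds on all of $H$. Thus $U$ is determined by $S_0$ and $S_1$, and it commutes with every operator that commutes with $\rho(\mathcal O_2)$. Hence $\rho(\mathcal O_2)'=\rho(\mathcal Q_2)'=\mathbb C1$.

Suppose that $E_0\ne0$. Then $K=H$ by irreducibility. The unitary $1\otimes W$ commutes with $\rho(\mathcal Q_2)$, so $W$ is a scalar $z$. By Lemma 2, $\rho$ is then a sum of $\dim E_0$ copies of $\rho_z$. Hence $\dim E_0=1$ and $\rho\cong\rho_z$.

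Finally, in $\rho_z$ we have $E_0=\mathbb Ce_0$. An operator in the commutant preserves $E_0$ and commutes with $U$, so it is scalar. The restriction to $\mathcal O_2$ is reduced by the closed span of the $e_n$ with $n\ge0$. ∎

It remains to identify the irreducible permutative representations of $\mathcal O_2$. Call $x,y\in X$ *connected* if $f^m(x)=f^n(y)$ for some $m,n\ge0$. This is an equivalence relation, and each of its classes, called *components*, spans a subspace reducing $\mathcal O_2$. From $x=i_1\cdots i_nf^n(x)$ we also get
$$c(x)=c(y)\ \text{ and }\ f^n(x)=f^n(y)\text{ for some }n\quad\Longrightarrow\quad x=y. \tag{3}$$

**Lemma 3.** *A permutative representation $\pi$ of $\mathcal O_2$ is irreducible if and only if $X$ has one component and $c$ is injective. In that case $c$ identifies $\pi$ with some $\pi_C$. The $\pi_C$ are irreducible and pairwise inequivalent.*

*Proof.* Let $\pi$ be irreducible, so that $X$ has one component. Suppose that $c(p)=c(q)$. Choose $d\in\mathbb Z$ with $f^{n+d}(p)=f^n(q)$ for all large $n$, and put
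$$R=\{(x,y): c(x)=c(y)\text{ and }f^{n+d}(x)=f^n(y)\text{ for all large }n\}.$$
By (3), each coordinate of a pair in $R$ determines the other. So there is a partial isometry $T$ with $Te_x=e_y$ for $(x,y)\in R$, and $Te_x=0$ if there is no such $y$.

Now $(ix,jy)\in R$ if and only if $i=j$ and $(x,y)\in R$. In terms of matrix entries this says that $S_j^*TS_i=\delta_{ij}T$. Using $S_0S_0^*+S_1S_1^*=1$, we get $TS_i=S_iT$ and $S_j^*T=TS_j^*$. By Schur's lemma $T$ is scalar. Since $Te_p=e_q$, it follows that $p=q$.

The rest is standard (cf. [BJ, DHJ]). Suppose that $X$ has one component and $c$ is injective. Since $c(ix)=i\,c(x)$, the map $c$ is a bijection onto a tail class $C$ and identifies $\pi$ with $\pi_C$.

In $\pi_C$, for any binary sequence $a$, the range projections of $S_{a_1\cdots a_n}$ decrease to the projection onto $\mathbb Ce_a$ if $a\in C$, and to $0$ otherwise. So the equivalence class of $\pi_C$ determines $C$, and every operator in the commutant is diagonal. Such an operator commutes with $S_i$, so its entries at $a$ and $ia$ agree. It is therefore scalar. ∎

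**Proof of Theorem A.** (1) Suppose that $E_0=0$. By the proof of Theorem B, the restriction is irreducible and $\rho$ is its only extension. By Lemma 3, the restriction is multiplicity-free and equivalent to some $\pi_C$. Since $E_0=E_1=0$, we have $C\neq C_0,C_1$.

Suppose that $E_0\ne0$. By the same proof, $K=H$ and $\dim E_0=1$, so $E_0=\mathbb Ce_x$ for some $x$. Since $S_0e_x=ze_x$ is a basis vector, $z=1$. The basis vectors $U^ne_x$ span $H$, so $\rho$ is $\rho_c$ with its usual basis. There $S_ie_n=e_{2n+i}$, so the code of $n$ is its 2-adic expansion. This is a bijection from $\mathbb Z$ onto $C_0\cup C_1$, which gives the remaining claims.

(2) The first sentence is in Lemma 3. In $\pi_{C_0}$ and $\pi_{C_1}$ exactly one of $E_0,E_1$ is zero, so by (2) neither extends.

Any other class $C$ contains no constant sequence. Hence adding one with carry,
$$\tau(1^k0a)=0^k1a\qquad(k\ge0),$$
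is a bijection of $C$. It satisfies $\tau(0a)=1a$ and $\tau(1a)=0\tau(a)$, so $Ue_a=e_{\tau(a)}$ satisfies (1). This extension is unique by Lemma 1.

These extensions are irreducible and pairwise inequivalent because their restrictions are. By Theorem B, $\rho_c$ is irreducible, and it is equivalent to none of them because its restriction is reducible. ∎

## 3. Further consequences

A permutative representation of $\mathcal O_2$ is *regular* [BJ] if $c(\alpha x)=c(x)$ implies $\alpha x=x$, for all $x\in X$ and all finite words $\alpha$.

**Theorem C.**

1. *Two representations of $\mathcal Q_2$ are equivalent if and only if their restrictions to $\mathcal O_2$ are equivalent.*
2. *Every extension to $\mathcal Q_2$ of a permutative representation of $\mathcal O_2$ is permutative, possibly in another basis.*
3. *A permutative representation $\rho$ of $\mathcal Q_2$ has regular restriction if and only if its basis can be partitioned into sets spanning irreducible subrepresentations of $\rho$. The restriction is multiplicity-free if and only if there is such a partition with pairwise inequivalent subrepresentations.*
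4. *Every pure state of $\mathcal O_2$ has exactly one extension to a state of $\mathcal Q_2$, and this extension is pure.*

Part 1 answers the second question in [ACR, Remark 7.9]. It extends Theorem 3.5 there, which concerns permutative extensions in a common basis. Part 2 strengthens Theorem 3.6, which says that some extension is permutative. Part 3 is Proposition 7.10. Part 4 extends Theorems 8.1 and 8.4 to all pure states.

*Proof.* In any representation of $\mathcal O_2$, let $H_i$ be the closed span of the spaces $S_\alpha E_i$. It is reducing, because $S_i^*E_i=E_i$ and $S_{1-i}^*E_i=0$. Moreover $H_0\perp H_1$. Indeed, $S_\alpha E_0$ and $S_\beta E_1$ do not change if we append zeros to $\alpha$ and ones to $\beta$, so we may assume that $\alpha$ and $\beta$ are distinct words of equal length.

In a representation of $\mathcal Q_2$ we have $S_iU^mE_0=U^{2m+i}E_0$ and $E_1=U^{-1}E_0$. Every integer is obtained from $0$ or $-1$ by repeatedly applying the maps $m\mapsto2m+i$. Therefore
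$$K=H_0\oplus H_1. \tag{4}$$
In particular, $K$ depends only on the restriction to $\mathcal O_2$.

**Part 1.** One direction is trivial. For the other, we may assume that the restrictions are equal. The two representations then have the same $K$ and the same $W$. They are equivalent on $K$ by Lemma 2 and equal on $K^\perp$ by Lemma 1.

**Part 2.** By (4), $K$ is spanned by basis vectors, and hence so is $K^\perp$. A basis vector in $K^\perp$ has the form $e_{1^k0y}$, and $U$ sends it to $e_{0^k1y}$ by (1). Keep this basis on $K^\perp$. On $K$, use the basis $\{U^ne_x:n\in\mathbb Z,\ e_x\in E_0\}$. By Lemma 2, the generators map it into itself.

**Part 3.** Suppose that such a partition exists. By the proof of Theorem A, $c$ maps each part bijectively onto $C_0\cup C_1$ or onto one of the other tail classes. Since $x$ and $\alpha x$ lie in the same part, the restriction is regular. The images of two parts coincide if the subrepresentations are equivalent, and are disjoint otherwise. So $c$ is injective exactly when the subrepresentations are pairwise inequivalent.

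Multiplicity-free implies regular, so it remains to construct a partition from regularity. If $e_x\in E_0$, then $c(0x)=c(x)$, so $0x=x$. Thus $W=1$, and $K$ is a sum of copies of $\rho_c$, each spanned by basis vectors $U^ne_x$, $n\in\mathbb Z$.

Split the basis of $K^\perp$ into components. Their closed spans are $U$-invariant by Lemma 1 and have direct sum $K^\perp$, so they reduce $\rho$. By Lemma 3 it suffices to show that $c$ is injective on each component. Let $c(x)=c(y)$ and $f^{n+d}(x)=f^n(y)$, where by symmetry $d\ge0$. Then $f^n(x)=\alpha f^n(y)$ for a word $\alpha$ of length $d$, and $f^n(x)$ and $f^n(y)$ have the same code. Regularity gives $f^n(x)=f^n(y)$, and (3) gives $x=y$.

**Part 4.** By (2), $u^ks_i=s_ju^m$ whenever $k+i=2m+j$. This identity and its adjoint show that the span of the elements $s_\alpha u^ks_\beta^*$ is invariant under left multiplication by the generators and their adjoints. The span contains $1$, so it is dense in $\mathcal Q_2$.

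Let $\varphi$ be a state extending a pure state $\omega$ of $\mathcal O_2$, with GNS triple $(\rho,H,\xi)$. Then $L=\overline{\rho(\mathcal O_2)\xi}$ carries the GNS representation of $\omega$, which is irreducible. Its reducing subspaces $H_0$ and $H_1$ are orthogonal, so one of them is zero.

Suppose that $H_1$ is zero for this representation. Then $S_1^{*n}\to0$ strongly on $L$, so $L\perp E_1$. By Lemma 1, $UL\subseteq L$, and $U|_L$ is determined by the GNS representation of $\omega$. Hence
$$\varphi(s_\alpha u^ks_\beta^*)=\langle U^kS_\beta^*\xi,\,S_\alpha^*\xi\rangle$$
is determined by $\omega$ for $k\ge0$. Taking adjoints covers $k<0$.

The case $H_0=0$ is symmetric, since (1) is unchanged when $(U,S_0,S_1)$ is replaced by $(U^*,S_1,S_0)$. So $\varphi$ is unique. Finally, a pure state of a C\*-subalgebra always has a pure extension. ∎

**Remark (keeping the basis fixed).** Let $X_i=\{x:c(x)=iii\cdots\}$. A permutation $\tau$ of $X$ that defines an extension must satisfy $\tau(1^k0y)=0^k1y$, and this rule is a bijection $X\setminus X_1\to X\setminus X_0$. What remains of (1) is that $\tau\colon X_1\to X_0$ be a bijection with $\tau(1x)=0\tau(x)$. So an extension permuting the given basis exists exactly when the two permutations $x\mapsto ix$ of $X_i$ have the same cycle type. This is [ACR, Theorem 3.4].

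The change of basis in Theorem C(2) cannot always be avoided. Given permutations $w_i$ of sets $Y_i$, let
$$X=(C_0\times Y_0)\sqcup(C_1\times Y_1),\qquad j(a,y)=(ja,w_iy)\ \text{ on }C_i\times Y_i .$$
The permutation of $X_i$ is then $w_i$. Let both $w_i$ consist of countably infinitely many 2-cycles, and give $w_0$ one additional fixed point. The cycle types differ, so no extension permutes this basis. But both permutation unitaries have eigenvalues $\pm1$ with infinite multiplicity, so an extension exists by the theorem of Larsen and Li.

Thus the step in the proof of [ACR, Theorem 3.6] that recovers the cycle type from the unitary equivalence class can fail when multiplicities are infinite. The theorem itself holds once a change of basis is allowed, by Theorem C(2).
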